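# The cubic moment of twisted $L$-functions as a sum over integer matrices

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. A review of the holomorphic kernel
3. A review of the Maass kernel
4. Twisting the kernels
5. The cubic moment of Hecke $L$-functions
6. The cubic moment of Maass $L$-functions
7. Evaluation of $T(\gamma)$
8. Estimation of the sum over matrices
9. Estimation of $g(\psi)$

## 1. Introduction

The size of an $L$-function at its central point governs several arithmetic quantities, among them the Fourier coefficients of forms of half-integral weight. The Lindelöf hypothesis is out of reach for a single $L$-function, but it can sometimes be proved on average over a family. When the family is small and the moment is high, such an average gives strong bounds for each member. One of the best examples is due to J. B. Conrey and H. Iwaniec [CI], and the purpose of this paper is to give a short proof of their result.

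Let $q>1$ be odd and squarefree, and let $\chi=\chi_q$ be the Jacobi symbol modulo $q$. Denote by $\mathcal F^\star$ the set of primitive cusp forms of weight $k$ whose level divides $q$. For a form $f$ with normalized Hecke eigenvalues $\lambda_f(n)$ put

$$L_f(s,\chi)=\sum_{n\ge1}\lambda_f(n)\chi(n)n^{-s}.$$

THEOREM 1.1. *For every even $k\ge6$ and every $\varepsilon>0$,*

$$(1.1)\qquad \sum_{f\in\mathcal F^\star}L_f^3(\tfrac12,\chi)\ll_{k,\varepsilon}q^{1+\varepsilon}.$$

This contains Theorem 1.1 of [CI], where $k\ge12$. By theorems of J.-L. Waldspurger [Wa] and J. Guo [Gu], every primitive cusp form with trivial character, holomorphic or not, satisfies

$$(1.2)\qquad L_f(\tfrac12,\chi)\ge0 .$$

We may therefore drop all terms of (1.1) but one.

COROLLARY 1.2. *For $k\ge6$ and $f\in\mathcal F^\star$ we have $L_f(\frac12,\chi)\ll_{k,\varepsilon}q^{\frac13+\varepsilon}$.*

The original proof applies Petersson's formula and then Poisson summation in three variables. It requires the analysis of a triple oscillatory integral and the evaluation of a triple sum of Kloosterman sums. I. Petrow [Pe], M. Young [Yo] and Petrow–Young [PY] developed this method to reach small weights, hybrid bounds and general characters; see also [GHLN]. A second method, due to P. Nelson [Ne] and to H. Wu [Wu] and Balkanova–Frolenkov–Wu [BFW], establishes an identity of Motohashi type between the cubic moment and a fourth moment of Dirichlet $L$-functions. There one must regularize divergent periods, and then estimate the degenerate terms and the dual weights. C.-H. Kwan [Kw] derives related identities in level one from periods on $\mathrm{GL}_3$.

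Our proof uses no Kloosterman sums, no Poisson or Voronoi summation, no stationary phase and no regularization. We do not seek an identity for the moment. The central value is an integral of the twisted form $f^\chi$ along the imaginary axis. By (1.2) and Cauchy's inequality it suffices to bound the average of $L_f(\frac12,\chi)|f^\chi(iy)|^2$ at one point $iy$ at a time. The reproducing kernel expresses this average through absolutely convergent sums over the integer matrices $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with the arithmetic weight

$$(1.3)\qquad T(\gamma)=\chi(ad-bc)\sum_{u\,(\mathrm{mod}\,q)}\chi\big(u(au+b)(cu+d)\big).$$

The determinant is the summation variable of the factor $L_f(\frac12,\chi)$, so no equation binds the four entries. Moreover $T(\gamma)$ is essentially a function of $ad/bc$ modulo $q$. Thus we face a bilinear form in $ad$ and $bc$, and it is enough to bound it by its norm.

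Several ingredients are borrowed. The closest earlier work is [Wu], [BFW], where Motohashi's formula is derived from an adelic sum over $2\times2$ matrices. The separation of $ad$ from $bc$ underlies those papers and [Ne]. Automorphic kernels are applied to second moments of twists in [FW] and [Ya], and D. Frolenkov [Fr] obtains a cubic moment in the weight aspect by summing a second moment formula over the Hecke index. Our sums over all determinants are twisted theta kernels of the kind found in [Sh] and [KS]. The use of multiplicative characters to bound the bilinear form comes from [CI], and it leads to the same character sum as there. As in all the proofs mentioned, that sum is estimated by Deligne's theorem. Short deductions are known ([FKM], [Xi]), and we include one in §9. What we add is the pointwise reduction and the direct estimation of the sum over matrices, which replace the analytic part of the earlier proofs.

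The same estimate for matrices also gives the second main result of [CI], their Theorem 1.4. Put $\ell(r)=r^2/(4+r^2)$. Let $\sum^\star$ run over the even primitive Maass cusp forms of level dividing $q$, with Laplace eigenvalues $\frac14+r_j^2$. (For the odd forms the central values vanish.)

THEOREM 1.3. *For $R\ge1$ and $\varepsilon>0$,*

$$(1.4)\qquad \sideset{}{^\star}\sum_{|r_j|\le R}L_j^3(\tfrac12,\chi)+\int_{-R}^R|L(\tfrac12+ir,\chi)|^6\ell(r)\,dr\ll_\varepsilon R^{13}q^{1+\varepsilon}.$$

The bound $L(s,\chi)\ll|s|^{A}q^{\frac16+\varepsilon}$ on the critical line follows as in [CI, §1].

Apart from (1.2) and the results on sheaves stated in §9, we quote only the standard facts collected in §§2 and 3. No lemma of [CI] is used. Sections 3 and 6 are not needed for Theorem 1.1. Throughout, $0<\varepsilon<\frac12$, and implied constants may depend on $\varepsilon$ and $k$.

## 2. A review of the holomorphic kernel

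Let $M_n(q)$ be the set of integer matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant $n$ with $q\mid c$, and put $\Gamma=\Gamma_0(q)$. For $n\ge1$ prime to $q$ the Hecke operator is

$$(T_nf)(z)=n^{\frac{k-1}2}\sum_{\delta\in\Gamma\backslash M_n(q)}(cz+d)^{-k}f(\delta z).$$

We give $S_k(\Gamma)$ the inner product $\int_{\Gamma\backslash\mathbb H}f\bar g\,y^{k-2}dx\,dy$. Distinct primitive forms are orthogonal, so there is an orthonormal basis $\mathcal F$ of eigenfunctions of these $T_n$ which contains a multiple of each form in $\mathcal F^\star$. It has $O(q^{1+\varepsilon})$ elements. Each $f\in\mathcal F$ has the eigenvalues of some primitive form, so (1.2) holds throughout $\mathcal F$. The eigenvalues are real, and we need only the trivial bound $|\lambda_f(n)|\le\sigma(n)n^{-1/2}$.

Write $f(z)=\sum a_f(n)n^{\frac{k-1}2}e(nz)$, so that $a_f(n)=a_f(1)\lambda_f(n)$ for $(n,q)=1$. The Rankin–Selberg upper bound for the norm of a primitive form (see [ILS, §2]) says that

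$$(2.1)\qquad |a_f(1)|^2\gg q^{-1-\varepsilon}\quad\text{if $f\in\mathcal F$ is a multiple of a primitive form.}$$

Applying $T_n$ to the reproducing kernel of $S_k(\Gamma)$ (see [Mi, §§6.3–6.4]) gives the absolutely convergent expansion

$$(2.2)\qquad \sum_{f\in\mathcal F}\lambda_f(n)f(z)\overline{f(z')}=\frac{k-1}{8\pi}\,n^{\frac{k-1}2}\sum_{\delta\in M_n(q)}(cz+d)^{-k}\Big(\frac{\delta z-\bar z'}{2i}\Big)^{-k}.$$

## 3. A review of the Maass kernel

A general reference for this section is [I2]. Choose, as above, an orthonormal Hecke basis of Maass cusp forms for $\Gamma$ containing a multiple of each primitive form, every element being even or odd. It has $O(q^{1+\varepsilon}R^2)$ elements with $|r_j|\le R$. Each $r_j$ is real, or else imaginary with $|r_j|\le\frac14$.

Since $q$ is squarefree, the Eisenstein series $E_{\mathfrak a}(z,\frac12+ir)$ are even and have Hecke eigenvalues $\sum_{ab=n}(a/b)^{ir}$. Their twisted central value is $|L(\frac12+ir,\chi)|^2$.

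We let $\varphi_j$ denote a cusp form of the basis or an Eisenstein series, and write $\int dj$ for the sum over the former plus $\sum_{\mathfrak a}\frac1{4\pi}\int_{\mathbb R}dr$ over the latter. In all cases $L_j(\frac12,\chi)\ge0$ and $|\lambda_j(n)|\le\sigma(n)n^{-1/2}$. The Fourier expansion of $\varphi_j$, without its constant term, is

$$\sqrt y\sum_{n\ne0}\rho_j(n)K_{ir_j}(2\pi|n|y)e(nx),$$

where $\rho_j(n)=\rho_j(1)\lambda_j(n)$ for $n\ge1$ prime to $q$.

For $|r_j|\le R$ we have

$$(3.1)\qquad |\rho_j(1)|^2\gg e^{\pi|r_j|}(qR)^{-1-\varepsilon}\times\begin{cases}1&\text{for a multiple of a primitive cusp form,}\\ \ell(r_j)&\text{for the Eisenstein series of the cusp }0.\end{cases}$$

The first case is due to Iwaniec [I1]. The second follows from the formula $|\rho_j(1)|^2=4q^{-1}\cosh(\pi r_j)\,|L(1+2ir_j,\chi^2)|^{-2}$.

Let $\varrho$ be the hyperbolic distance. For $w>0$ the Selberg transform of $e^{-w\cosh\varrho}$ is

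$$\int_{\mathbb H}\exp\Big(-w\,\frac{x^2+y^2+1}{2y}\Big)y^{\frac12+ir}\frac{dx\,dy}{y^2}=\Big(\frac{8\pi}w\Big)^{1/2}K_{ir}(w).$$

Take $w=2tn$ with $t>0$, and apply $T_n$ to the spectral expansion of the automorphic kernel [I2, Theorem 7.4]. For $(n,q)=1$ this gives

$$(3.2)\qquad \sum_{\delta\in M_n(q)}e^{-2tn\cosh\varrho(\delta z,z')}=C+4\Big(\frac\pi t\Big)^{1/2}\int\lambda_j(n)K_{ir_j}(2tn)\varphi_j(z)\overline{\varphi_j(z')}\,dj,$$

where $C$ does not depend on $z,z'$.

The integral $K_{ir}(w)=\frac12\int_{\mathbb R} e^{-w\cosh\xi+ir\xi}d\xi$ shows that $|K_{ir_j}(w)|\le K_{1/2}(w)$. Shifting its contour gives

$$(3.3)\qquad |K_{ir}(w)|\le e^{-\omega|r|}K_0(w\cos\omega)\qquad(r\text{ real},\ 0\le\omega<\tfrac\pi2).$$

On compact sets the $\varphi_j$ and their derivatives grow polynomially in $r_j$ in mean square. Hence (3.2) may be differentiated term by term.

## 4. Twisting the kernels

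Put $\sigma_u=\left(\begin{smallmatrix}1&-u\\0&q\end{smallmatrix}\right)$ for $0\le u<q$. For a function $F$ of period one on $\mathbb H$ let

$$F^\chi(z)=\sum_u\chi(u)F(\sigma_uz).$$

This operation takes $e(nx)$ to $\tau_\chi\,\chi(n)e(nx/q)$, where $\tau_\chi$ is a Gauss sum with $|\tau_\chi|^2=q$. In particular it removes constant terms. For any $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ we have

$$(4.1)\qquad \sigma_{u'}\gamma\sigma_u^{-1}=\begin{pmatrix}a-u'c&\big(au+b-u'(cu+d)\big)/q\\ qc&cu+d\end{pmatrix}.$$

If $\gamma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $uu'\equiv-1\pmod q$, this matrix lies in $\Gamma$. So for $F$ automorphic of even weight $k\ge0$,

$$(4.2)\qquad F^\chi(-1/z)=\chi(-1)z^kF^\chi(z).$$

LEMMA 4.1. *Let $(n,q)=1$ and let $\Phi$ be absolutely summable on $M_n(1)$. Then*

$$\chi(n)\sum_u\sum_{u'}\chi(uu')\sum_{\delta\in M_n(q)}\Phi(\sigma_{u'}^{-1}\delta\sigma_u)=\sum_{\gamma\in M_n(1)}T(\gamma)\Phi(\gamma).$$

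*Proof.* The matrix (4.1) lies in $M_n(q)$ exactly when $\gamma\in M_n(1)$ and $au+b\equiv u'(cu+d)\pmod q$. Since $(n,q)=1$, no prime factor of $q$ divides both $au+b$ and $cu+d$. So for given $\gamma$ and $u$ the congruence is soluble only if $(cu+d,q)=1$. In that case $u'$ is unique, and $\chi(u')=\chi((au+b)(cu+d))$. ∎

Both theorems will be deduced from the following estimate, which is proved in §§7–9.

PROPOSITION 4.2. *Let $X>0$ and $y\ge1$. Let $\alpha,\beta$ be functions on $\mathbb R^2$, each bounded in absolute value by $\exp(-(x_1^2+x_2^2)/X)$. Suppose that $\beta(x,0)$ has total variation at most $1$. Then*

$$(4.3)\qquad \sum_{a,b,c,d\in\mathbb Z}T(\gamma)\,\alpha(a,d)\,\beta(b/y,cy)\ll X(q+X)(qX)^\varepsilon,$$

*with an implied constant depending only on $\varepsilon$.*

In the next two sections $y\ge1$, and we write $\|\gamma\|^2=a^2+d^2+(b/y)^2+(cy)^2$.

## 5. The cubic moment of Hecke $L$-functions

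For $f\in\mathcal F$ and $v>0$ we have $f^\chi(iv)=\tau_\chi a_f(1)(q/2\pi v)^{k/2}A_f(v)$, where

$$A_f(v)=\sum_{n\ge1}\frac{\lambda_f(n)\chi(n)}{\sqrt n}\Big(\frac{2\pi nv}q\Big)^{k/2}e^{-2\pi nv/q}.$$

Applying (4.2) to the primitive form with the same eigenvalues gives $A_f(1/v)=\chi(-1)i^kA_f(v)$. The Mellin transform of $A_f$ is $(q/2\pi)^s\,\Gamma(s+\frac k2)L_f(s+\frac12,\chi)$. If $\chi(-1)i^k=-1$, all the central values vanish and there is nothing to prove. Otherwise

$$(5.1)\qquad L_f(\tfrac12,\chi)=\frac2{\Gamma(k/2)}\int_1^\infty A_f(v)\frac{dv}v .$$

LEMMA 5.1. *For $v,y\ge1$,*

$$D(v,y):=\sum_{f\in\mathcal F}|a_f(1)|^2A_f(v)A_f(y)^2\ll(q^2/v)^\varepsilon.$$

*Proof.* Evaluate (2.2) at $z=\sigma_u(iy)$, $z'=\sigma_{u'}(iy)$. By (4.1) the term with $\delta=\sigma_{u'}\gamma\sigma_u^{-1}$ equals $(2q/y)^kP^{-k}$, where, in terms of the entries of $\gamma$,

$$P=a+d+i(cy-b/y),\qquad |P|^2=\|\gamma\|^2+2\det\gamma .$$

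Lemma 4.1 then gives, with $c_k=\frac12(k-1)(4\pi)^{k-1}$,

$$\sum_{f\in\mathcal F}|a_f(1)|^2\lambda_f(n)\chi(n)A_f(y)^2=\frac{c_k}q\,n^{\frac{k-1}2}\sum_{\det\gamma=n}T(\gamma)P^{-k}.$$

Both sides are zero if $(n,q)>1$. Put $\eta=2\pi v/q$ and sum over $n$:

$$(5.2)\qquad D(v,y)=\frac{c_k\eta^{k/2}}q\sum_{n\ge1}n^{k-1}e^{-\eta n}\sum_{\det\gamma=n}T(\gamma)P^{-k}.$$

This converges absolutely, because $|P|\ge\|\gamma\|$ and $k>4$.

We separate the variables by the gamma integral and its inverse:

$$P^{-k}=\frac{\bar P^k}{\Gamma(k)}\int_0^\infty e^{-t\|\gamma\|^2-2tn}\,t^{k-1}dt,\qquad \frac{n^{k-1}e^{-(\eta+2t)n}}{\Gamma(k)}=\frac1{2\pi}\int_{\mathbb R}\frac{e^{i\xi n}\,d\xi}{(\eta+2t+i\xi)^k}.$$

Insert the first formula into (5.2) and take the integral outside. Then, for fixed $t$, insert the second. Its right side vanishes for $n\le0$, so the sum may be extended to all integer matrices. We obtain

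$$D(v,y)=\frac{c_k\eta^{k/2}}{2\pi q}\int_0^\infty\int_{\mathbb R}\frac{S(t,\xi)\,d\xi}{(\eta+2t+i\xi)^k}\;t^{\frac k2-1}dt,$$

where

$$S(t,\xi)=\sum_\gamma T(\gamma)\,(\sqrt t\,\bar P)^k\,e^{-t\|\gamma\|^2+i\xi(ad-bc)}.$$

By the binomial theorem, $S(t,\xi)$ is a linear combination with bounded coefficients of $k+1$ sums of the shape (4.3), with

$$\alpha=\big(\sqrt t(x_1+x_2)\big)^me^{-t(x_1^2+x_2^2)+i\xi x_1x_2},\qquad \beta=\big(\sqrt t(x_1-x_2)\big)^{k-m}e^{-t(x_1^2+x_2^2)-i\xi x_1x_2}.$$

After division by a constant depending on $k$, these satisfy the hypotheses of Proposition 4.2 with $X=2/t$. Note that $\beta(x,0)$ does not involve $\xi$. Therefore $S(t,\xi)\ll t^{-1}(q+t^{-1})(q/t)^\varepsilon$.

The integration in $\xi$ contributes a factor $O((\eta+t)^{1-k})$. Substituting $t=\eta x$ and using $q\eta\ge1$, we find

$$D(v,y)\ll\Big(\frac q\eta\Big)^\varepsilon\int_0^\infty\Big(1+\frac1x\Big)\frac{x^{\frac k2-2-\varepsilon}}{(1+x)^{k-1}}\,dx .$$

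The integral converges for $k\ge6$. ∎

*Proof of Theorem 1.1.* Write $L_f=L_f(\frac12,\chi)$. Integrating Lemma 5.1 against $dv/v$ and using (5.1) gives

$$(5.3)\qquad \sum_{f\in\mathcal F}|a_f(1)|^2L_f\,A_f(y)^2\ll q^{2\varepsilon}\qquad(y\ge1).$$

By the trivial bound for $\lambda_f(n)$, the range $v>q$ contributes $O(1)$ to (5.1). So either $L_f\ll1$, or $L_f\ll\int_1^q|A_f(y)|\,dy/y$. By Cauchy's inequality and (1.2), in both cases

$$(5.4)\qquad L_f^3\ll1+(\log q)\,L_f\int_1^qA_f(y)^2\frac{dy}y .$$

All terms of (5.3) are nonnegative. We may thus keep only the primitive forms, and remove their weights by (2.1). Summing (5.4) over $\mathcal F^\star$ gives the bound $O(q^{1+3\varepsilon}\log^2q)$, which proves (1.1). ∎

## 6. The cubic moment of Maass $L$-functions

We follow §5 with one change. The integral along the imaginary axis carries a factor of about $e^{-\pi|r_j|/2}$. The weight $|\rho_j(1)|^2$ compensates for two such factors, but not for a third. We therefore take the third integral along a ray of complex angle.

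Assume $R\ge2$, as we may. Put $\theta=(1-R^{-2})^{1/2}$, and define $\kappa\in\{0,1\}$ by $\chi(-1)=(-1)^\kappa$. Let $A_j(v)$ and $B_j(v)$ be the series

$$\sum_{n\ge1}\frac{\lambda_j(n)\chi(n)}{\sqrt n}\,W\Big(\frac{2\pi nv}q\Big)$$

formed, respectively, with

$$W(x)=x^{\kappa+\frac12}K_{ir_j}(x)\qquad\text{and}\qquad W(x)=x^{\frac12}K_{ir_j}(Rx)\big(e^{\theta Rx}+\chi(-1)e^{-\theta Rx}\big).$$

In the two cases $\int_0^\infty W(x)\,dx/x$ equals $G_\kappa(r_j)$ and $h(r_j)$, where

$$G_m(r)=\int_0^\infty x^{m-\frac12}K_{ir}(x)\,dx=2^{m-\frac32}\,\Gamma\Big(\frac{2m+1+2ir}4\Big)\Gamma\Big(\frac{2m+1-2ir}4\Big),$$

$$h(r)=\frac2{\sqrt R}\sum_{\substack{m\ge0\\ m\equiv\kappa\,(\mathrm{mod}\,2)}}\frac{\theta^m}{m!}\,G_m(r).$$

Every $G_m(r_j)$ is positive, and hence so is $h(r_j)$. For $|r_j|\le R$ we have

$$(6.1)\qquad G_\kappa(r_j)\gg R^{-\frac12}e^{-\pi|r_j|/2},\qquad h(r_j)\gg R^{-\frac52}.$$

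The first bound is Stirling's formula. For the second keep one term with $R^2\le m\le R^2+2$. Then $\theta^m\gg1$, the product formula for the gamma function gives $G_m(r_j)\gg G_m(0)$, and Stirling's formula gives $G_m(0)\gg m!/m$.

LEMMA 6.1. *If $\varphi_j$ is even and $\rho_j(1)\ne0$, then*

$$2\int_1^\infty A_j(v)\frac{dv}v=G_\kappa(r_j)L_j(\tfrac12,\chi),\qquad 2\int_1^\infty B_j(v)\frac{dv}v=h(r_j)L_j(\tfrac12,\chi).$$

*Proof.* We have $\varphi_j^\chi(-\bar z)=\chi(-1)\varphi_j^\chi(z)$, so (4.2) gives $\varphi_j^\chi(1/\bar z)=\varphi_j^\chi(z)$. Taking $z=v(\sin\vartheta+i\cos\vartheta)$ with $-\frac\pi2<\vartheta<\frac\pi2$, we see that

$$U(v,\vartheta)=\sqrt v\sum_{n\ne0}\lambda_j(|n|)\chi(n)K_{ir_j}\Big(\frac{2\pi|n|v\cos\vartheta}q\Big)e\Big(\frac{nv\sin\vartheta}q\Big)$$

is invariant under $v\mapsto1/v$. In the strip $|\operatorname{Re}\vartheta|<\frac\pi2$ we have $|\operatorname{Im}\sin\vartheta|<\operatorname{Re}\cos\vartheta$. So the series is holomorphic there, and the invariance persists.

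Up to nonzero constant factors, $A_j$ is $\partial_\vartheta^\kappa U$ at $\vartheta=0$, and $B_j$ is $U$ at the imaginary angle with $\cos\vartheta=R$, $\sin\vartheta=-i\theta R$. Hence both are invariant under $v\mapsto1/v$, and their Mellin transforms are entire. These transforms equal $(q/2\pi)^sL_j(s+\frac12,\chi)\int_0^\infty W(x)x^{s-1}dx$ for large $\operatorname{Re}s$, and so for $\operatorname{Re}s>-\frac14$. Put $s=0$. ∎

LEMMA 6.2. *For $v,y\ge1$,*

$$D'(v,y):=\int_{\mathrm{even}}|\rho_j(1)|^2B_j(v)A_j(y)^2\,dj\ll R^8(q^2/v)^\varepsilon .$$

*Proof.* Let $z=y(\xi+i)$ and $z'=y(\xi'+i)$. If $\det\gamma=n>0$, then $2n\cosh\varrho(\gamma z,z')$ is the sum of the squares of the entries of

$$\begin{pmatrix}1&-\xi'\\0&1\end{pmatrix}\begin{pmatrix}a&b/y\\cy&d\end{pmatrix}\begin{pmatrix}1&\xi\\0&1\end{pmatrix}.$$

Consequently $\partial_\xi^\kappa\partial_{\xi'}^\kappa e^{-2tn\cosh\varrho(\gamma z,z')}$ at $\xi=\xi'=0$ equals $P_\kappa e^{-t\|\gamma\|^2}$, where

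$$P_0=1,\qquad P_1=2t(ad+bc)-4t^2(ab/y+cdy)(acy+bd/y).$$

By the Fourier expansion, $\partial_\xi^\kappa\varphi_j^\chi(z)$ at $\xi=0$ equals $i^\kappa(2/\pi)^{1/2}\tau_\chi\rho_j(1)A_j(y)$ if $\varphi_j$ is even, and zero if $\varphi_j$ is odd. Evaluate (3.2) at $\sigma_uz$, $\sigma_{u'}z'$, apply Lemma 4.1 and differentiate. The constant $C$ disappears, and for all $n\ge1$ we get

$$\int_{\mathrm{even}}|\rho_j(1)|^2\lambda_j(n)\chi(n)K_{ir_j}(2tn)A_j(y)^2\,dj=\frac{\sqrt{\pi t}}{8q}\sum_{\det\gamma=n}T(\gamma)P_\kappa e^{-t\|\gamma\|^2}.$$

Take $t=\pi Rv/q$, multiply by $(2t/R)^{1/2}(e^{2\theta tn}+\chi(-1)e^{-2\theta tn})$ and sum over $n$. Absolute convergence on the left follows from (3.3) with $\theta<\cos\omega<1$. On the right, changing the signs of $a$ and $c$ reverses $\det\gamma$, preserves $T(\gamma)$ and multiplies $P_\kappa$ by $\chi(-1)$. So the second exponential supplies the negative determinants. As $T(\gamma)=0$ when $\det\gamma=0$, we arrive at

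$$D'(v,y)=\Big(\frac{2\pi}R\Big)^{1/2}\frac t{8q}\sum_\gamma T(\gamma)P_\kappa\;e^{-t(a^2+d^2-2\theta ad)}\,e^{-t(b^2/y^2+c^2y^2+2\theta bc)}.$$

Now $x_1^2+x_2^2\pm2\theta x_1x_2\ge(x_1^2+x_2^2)/(2R^2)$, and $P_\kappa$ is a fixed polynomial of degree at most four in $\sqrt t\,(a,d,b/y,cy)$. Proposition 4.2 therefore applies to each monomial with $X=4R^2/t\ll Rq/v$, at the cost of a factor $O(R^4)$. This gives

$$D'(v,y)\ll R^4\,tX\,(1+X/q)(qX)^\varepsilon\ll R^8(q^2/v)^\varepsilon.\qquad∎$$

*Proof of Theorem 1.3.* Write $L_j=L_j(\frac12,\chi)$. Integrate Lemma 6.2 against $dv/v$, using (3.3) again to change the order. By Lemma 6.1,

$$(6.2)\qquad \int_{\mathrm{even}}|\rho_j(1)|^2h(r_j)L_j\,A_j(y)^2\,dj\ll R^8q^{2\varepsilon}\qquad(y\ge1),$$

and the integrand is nonnegative. Keep only the forms listed in (3.1), with $|r_j|\le R$. The trivial bounds give $\int_{qR}^\infty|A_j(y)|\,dy/y\ll e^{-2\pi R}$. So Lemma 6.1 and (6.1) yield, in the same way as (5.4),

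$$L_j^3\ll1+R\,e^{\pi|r_j|}(\log qR)\,L_j\int_1^{qR}A_j(y)^2\frac{dy}y .$$

By (3.1), (6.1) and (6.2), the left side of (1.4) is

$$\ll q^{1+\varepsilon}R^2+R\cdot(qR)^{1+\varepsilon}\cdot R^{\frac52}\cdot R^8q^{2\varepsilon}\log^2(qR)\ll R^{13}q^{1+4\varepsilon}.\qquad∎$$

It remains to prove Proposition 4.2.

## 7. Evaluation of $T(\gamma)$

For $q_0\mid q$ put

$$H(m,n;q_0)=\chi_{q_0}(m-n)\sum_{u\,(\mathrm{mod}\,q_0)}\chi_{q_0}\big(u(u+m)(u+n)\big),$$

with $H(m,n;1)=1$. By the Chinese remainder theorem, both $T$ and $H$ are the products of the corresponding sums to prime moduli.

LEMMA 7.1. *We have*

$$T(\gamma)=\sum\chi_{q_1}(-1)\,q_1q_2\,H(ad,bc;q_0),$$

*the sum being over the factorizations $q=q_0q_1q_2$ such that*

$$(7.1)\qquad q_1\mid(a,d),\quad(q_2,ad)=1;\qquad q_2\mid(b,c),\quad(q_1,bc)=1.$$

*Proof.* We may assume that $q=p$ is prime, and compute in $\mathbb F_p$. If $ad=bc$, both sides vanish. Let $ad\ne bc$.

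If $ac\ne0$, the substitution $u\mapsto u/ac$ in (1.3) gives $T(\gamma)=H(ad,bc;p)$. If $bd\ne0$, the substitution $u\mapsto bd/u$ on $u\ne0$ gives the same. In these cases (7.1) forces $q_0=p$.

Otherwise $\gamma$ is diagonal or antidiagonal. If $b=c=0$, then $T=p-1$ and $H=-1$. If $a=d=0$, then $T=\chi(-1)(p-1)$ and $H=-\chi(-1)$. The differences are the terms with $q_2=p$ and $q_1=p$ respectively. ∎

We need one fact about $H$, which is proved in §9. Let $\nu(q_0)$ be the number of prime factors of $q_0$.

LEMMA 7.2. *For any complex numbers $\alpha_m,\beta_n$,*

$$\Big|\sum_{m,n\,(\mathrm{mod}\,q_0)}\alpha_m\beta_nH(m,n;q_0)\Big|\le3^{\nu(q_0)}q_0\Big(\sum_m|\alpha_m|^2\Big)^{1/2}\Big(\sum_n|\beta_n|^2\Big)^{1/2}.$$

## 8. Estimation of the sum over matrices

We prove Proposition 4.2 in three steps.

*The terms with $c=0$.* Here $T(\gamma)$ vanishes unless $(ad,q)=1$, and then $T(\gamma)=\chi(a)\sum_u\chi(u(au+b))$. As a function of $b$ this has period $q$ and mean zero. Its factor at $p$ is $p-1$ if $p\mid b$ and $-1$ otherwise, so $|T(\gamma)|\le(b,q)$. Its sums over intervals are therefore $O(q\tau(q))$, where $\tau$ is the divisor function. By partial summation, $\sum_bT(\gamma)\beta(b/y,0)\ll q\tau(q)$ for every $y$. These terms contribute

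$$\ll q\tau(q)\sum_{ad\ne0}e^{-(a^2+d^2)/X}\ll q\tau(q)\min(X,X^2)\ll(qX)^{1+\varepsilon}.$$

*The terms with $c\ne0$, when $X\le1$.* We use $|T(\gamma)|\le q$ and the Gaussian majorants. The sum over $a,d$ is $O(1)$, that over $b$ is $O(y)$, and that over $c\ne0$ is $O(X^2y^{-4})$. The total is $O(qX^2)$, which is acceptable.

*The terms with $c\ne0$, when $X>1$.* Insert Lemma 7.1 and fix one of the $3^{\nu(q)}$ factorizations. The conditions (7.1) restrict the pairs $(a,d)$ and $(b,c)$ separately. Let $\alpha_m$ be the sum of $\alpha(a,d)$ over the permitted pairs with $ad\equiv m\pmod{q_0}$. Let $\beta_n$ be the sum of $\beta(b/y,cy)$ over the permitted pairs with $c\ne0$ and $bc\equiv n\pmod{q_0}$. By Lemma 7.2, this factorization contributes at most

$$(8.1)\qquad 3^{\nu(q)}q\Big(\sum|\alpha_m|^2\Big)^{1/2}\Big(\sum|\beta_n|^2\Big)^{1/2}.$$

Put $Z_1=X/q_1^2$ and $Z_2=X/q_2^2$. The pairs with $b=0$ affect only $\beta_0$, and contribute $O(\sqrt{Z_2})$ because $y\ge1$. For the others write $bc=q_2^2l$ with $l\ne0$. Since $(b/y)^2+(cy)^2\ge2|bc|$, the pairs with a given $l$ contribute at most

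$$2\tau(|l|)e^{-2|l|/Z_2}\ll X^\varepsilon e^{-|l|/Z_2}.$$

The sum of $e^{-|l|/Z_2}$ over all $l\ne0$ is $O(Z_2)$. Over one residue class modulo $q_0$ it is $O(1+Z_2/q_0)$. As $(q_0,q_2)=1$, it follows that

$$\sum|\beta_n|^2\ll X^{2\varepsilon}\big(1+Z_2+Z_2^2/q_0\big).$$

The same argument bounds $\sum|\alpha_m|^2$, with $Z_1$ in place of $Z_2$; here the pairs with $ad=0$ contribute $O(1+\sqrt{Z_1})$ to $\alpha_0$. Finally $Z_1,Z_2\le X$ and $Z_1Z_2\le X^2q_0/q$, so

$$\Big(1+Z_1+\frac{Z_1^2}{q_0}\Big)\Big(1+Z_2+\frac{Z_2^2}{q_0}\Big)\ll X^2+\frac{X^3}q+\frac{X^4}{q^2}.$$

Hence (8.1) is $O\big(3^{\nu(q)}X^{1+2\varepsilon}(q+X)\big)$. Summing over the factorizations and renaming $\varepsilon$, we obtain (4.3). ∎

## 9. Estimation of $g(\psi)$

The matrix $H(m,n;q_0)$ is the tensor product of the matrices $H(m,n;p)$ for $p\mid q_0$. So Lemma 7.2 follows if each of these has norm at most $3p$. From now on $\chi=\chi_p$.

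We have $H(0,0;p)=0$, and we saw in §7 that the other entries with $mn=0$ are $\pm1$. Together these entries form a matrix of norm $\sqrt{p-1}$. For $mn\ne0$ the substitution $u\mapsto nu$ gives $H(m,n;p)=H(m/n,1;p)$. This block is therefore diagonalized by the characters $\psi$ of $\mathbb F_p^\times$, which are orthogonal, and its eigenvalues are

$$g(\psi)=\sum_{\lambda\ne0,1}\psi(\lambda)\chi(\lambda-1)\sum_{u}\chi\big(u(u+1)(u+\lambda)\big).$$

Up to sign this is the sum $g(\chi,\psi)$ of [CI]. The next lemma thus completes the proofs.

LEMMA 9.1. *For every odd prime $p$ and every character $\psi$ we have $|g(\psi)|\le2p$.*

*Proof.* We use the following general result. Let $U=\mathbb P^1\setminus\{0,1,\infty\}$ over $\mathbb F_p$, and let $\mathcal G$ be a lisse $\ell$-adic sheaf on $U$ of rank two, pure of weight one and tame at the three missing points. If $\mathcal G$ has no nonzero coinvariants under the geometric fundamental group, then

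$$(9.1)\qquad \Big|\sum_{\lambda\in U(\mathbb F_p)}\operatorname{tr}(\mathrm{Frob}_\lambda\mid\mathcal G)\Big|\le2p.$$

Indeed $H^0_c=H^2_c=0$, so by Grothendieck's trace formula the sum is minus the trace of Frobenius on $H^1_c$. This space has dimension two by the Euler–Poincaré formula (see [Ka, Chapter 2]). Its eigenvalues have modulus at most $p$ by Deligne's theorem [De, Théorème 3.3.1].

The inner sum in $g(\psi)$ is minus the trace of Frobenius of the Legendre curve

$$E_\lambda:\ w^2=u(u+1)(u+\lambda).$$

The first cohomology of this family is a lisse sheaf $\mathcal E$ on $U$ of rank two and weight one. At $\lambda=0$ and $\lambda=1$ the curve acquires a node, so inertia acts unipotently, and in particular tamely. The curve $E_\lambda$ is the quadratic twist by $\lambda$ of $E_{1/\lambda}$ and $p$ is odd, so $\mathcal E$ is tame at $\infty$ as well.

Let $\mathcal G$ be the tensor product of $\mathcal E$ with the Kummer sheaves of $\psi(\lambda)$ and $\chi(\lambda-1)$, which are tame of rank one and weight zero. At $\lambda=1$ the first of these is unramified, while inertia acts on the second by its quadratic character. So some element of inertia acts on $\mathcal G$ with both eigenvalues equal to $-1$. Hence $\mathcal G$ has no nonzero coinvariants, whatever $\psi$ is, and (9.1) gives the result. ∎
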